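\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\K{\mathbb{K}}
\def\1{\mathbf{1}}
\def\mM{\mathfrak{M}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cI{\mathcal{I}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\cW{\mathcal{W}}
\def\sj{\mathsf{j}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}
\title{The critical growth of the potential for the strong Markov property of determinantal processes with extended kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The extended sine, Airy and Bessel kernels are built from spectral projections of three one-dimensional Schr\"odinger operators. Osada and Tanemura proved that the corresponding determinantal processes are reversible diffusions. We find the critical growth exponent for this property among all locally bounded potentials $V$. If $V(x)\ge -C(1+x^2)$, or if $V$ satisfies a suitable lower bound merely on a sequence of intervals, the determinantal process is the diffusion associated with the Dirichlet form of its equilibrium measure. On the other hand, for every positive nondecreasing $Q$ with $\int^\infty Q^{-1/2}dx<\infty$ we construct an operator with $-Q(|x|)\le V(x)\le0$ whose determinantal process is reversible and continuous, but is not a diffusion. In particular the exponent $2$ is optimal.
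\end{abstract}

\section{Introduction}

Let $\phi_1,\dots,\phi_N$ be the lowest eigenfunctions of a Schr\"odinger operator $H=-\frac12\frac{d^2}{dx^2}+V$, and put $\Psi=\det[\phi_i(x_j)]$. If $N$ Brownian particles in the potential $V$ are conditioned never to collide, they solve the stochastic differential equation (SDE)
\begin{equation}
dX_j(t)=dB_j(t)+\partial_j\log|\Psi|(X(t))\,dt,\qquad j=1,\dots,N.
\end{equation}
For the harmonic oscillator this is the Dyson model. The stationary solution is a determinantal process. If a constant is added to $V$ so that exactly $N$ eigenvalues are nonpositive, its correlation kernel is the {\it extended kernel}
\begin{equation}\label{K}
\K(s,t)=\begin{cases} e^{(t-s)H}P, & s\le t,\\ -e^{(t-s)H}(1-P), & s>t,\end{cases}
\qquad P=\1_{(-\infty,0]}(H).
\end{equation}
Formula (\ref{K}) makes sense for every self-adjoint $H$, and describes infinitely many particles when $P$ has infinite rank. This free fermion description goes back to Spohn \cite{Spo} and Pr\"ahofer and Spohn \cite{PS}. The extended sine, Airy and Bessel kernels are three instances of it.

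For these three kernels, Katori and Tanemura \cite{KT} proved the Markov property. Osada and Tanemura \cite{OT16} proved the strong Markov property, and identified the processes with the diffusions that Osada had constructed from Dirichlet forms \cite{O96,O13}. The theory has since been developed for logarithmic interactions in several directions: general inverse temperature \cite{Tsai,AS}, uniqueness of Dirichlet forms \cite{KOT}, gradient flows \cite{Suz}, and deterministic initial configurations \cite{AL}. The works \cite{AM,AL} show that a limit of finite systems may retain information at infinity which is absent from the configuration. For point processes given by other Sturm--Liouville operators see \cite{Bor}, and for an operator algebraic construction of stationary dynamics at positive temperature see \cite{Sato}.

The purpose of this paper is to decide how far the theorem of Osada and Tanemura extends within the class (\ref{K}). Every finite system is a diffusion, so one may expect it to hold for all $H$. We show that this is false, and that the critical growth of the potential is quadratic. The process is the diffusion associated with the Dirichlet form whenever $V\ge -C(1+x^2)$. A lower bound on a sequence of intervals is enough, and no smoothness is needed (Theorem \ref{TH:SM}). For each positive nondecreasing $Q$ with $\int^\infty Q^{-1/2}dx<\infty$, there is an operator with $-Q(|x|)\le V(x)\le 0$ whose process is not a diffusion (Theorem \ref{TH:NO}).

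For a general potential the drift is not a sum of pair interactions, and neither the entire functions nor the infinite-dimensional SDEs used in \cite{OT16} are available. Theorem \ref{TH:SM} rests instead on two estimates for finite systems, uniform in the number of particles.

\smallskip
\noindent (i) The drifts of the particles in a region are almost determined by the configuration in a larger region (Lemma \ref{L:key}). This follows from the Pauli principle.

\noindent (ii) A suitable average of conditional expectations makes any bounded function local, at almost no cost in energy (Proposition \ref{P:loc}).
\smallskip

\noindent Together they give convergence of the Dirichlet forms, in the framework of Kuwae and Shioya \cite{KS}. Conditional variances of the drift are a familiar tool in the study of Markov uniqueness \cite{Eb}. Taking the square root of a marginal density as a trial function is an idea of M. and T. Hoffmann-Ostenhof \cite{HO}. The martingale step in (ii) is a form of Fefferman's inequality \cite{Gar}, and our condition on intervals is modelled on the limit point criterion of Hartman and Ismagilov; see \cite{Eas}.

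The picture behind Theorem \ref{TH:NO} is that an excess particle reaches $+\infty$ or $-\infty$ in finite time and is reflected there. At that moment the unlabeled configuration does not tell from which side it will return.

The two theorems match on the scale of powers, but a logarithmic gap remains between them (Corollary \ref{C}). The operators in Theorem \ref{TH:NO} are in the limit circle case. We do not decide whether every operator in the limit point case gives a diffusion.

Section 2 contains the setting and the statements. Section 3 contains the proofs.

\section{Preliminaries and main results}

Let $(S,m)$ be either $\R$ with Lebesgue measure, or $[0,\infty)$ with the measure $x^{2\nu+1}dx$, $\nu>-1$. We also write $m$ for the density. All $L^2$ and Sobolev spaces $H^1$ on intervals and their products are taken with respect to $m$. Let $V:S\to\R$ be measurable and locally bounded. By a {\it realization} of $V$ we mean a self-adjoint operator
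$$
Hu=-\frac1{2m}(mu')'+Vu
$$
on $L^2(S)$ with separated boundary conditions. On the half-line we impose the reflecting condition at the origin, that is, the natural condition of the form
$$
\mathfrak q(u)=\int\Big(\frac12|u'|^2+V|u|^2\Big)dm .
$$
At an infinite end a condition is needed only in the limit circle case. We refer to \cite[Chapter 9]{Tes} for Sturm--Liouville theory.

Adding a constant to $H$ in the exponentials of (\ref{K}) is a conjugation of the kernel, which does not change the process. Up to this, $V=-1/2$ and $V=x/2$ on $\R$ give the extended sine and Airy kernels. The potential $V=-2$ on the half-line gives the extended Bessel kernel in the variable $x^2$.

Let $\mM$ be the space of integer-valued Radon measures on $S$ with the vague topology, and write $\la f,\xi\ra=\int f\,d\xi$. An $\mM$-valued process $(\Xi(t),\P)$ is {\it determinantal with kernel $\K$} if
\begin{equation}\label{Fred}
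\E\exp\sum_{j=1}^M\la f_j,\Xi(t_j)\ra=\mathrm{Det}\big[\delta_{ij}+\1_B\K(t_i,t_j)(e^{f_j}-1)\big]_{i,j=1}^M
\end{equation}
for all $0\le t_1<\dots<t_M$, compact $B$, and continuous $f_j$ supported in $B$. The right-hand side is a Fredholm determinant on $L^2(B)^M$. Such a process is stationary, and its one-time law is the determinantal point process $\mu$ with kernel $P$.

We call the process a {\it reversible diffusion} if $\P=\int\mathbf P^\xi\mu(d\xi)$ for some conservative $\mu$-symmetric strong Markov process $(\mathbf P^\xi)$ with continuous paths, whose state space is a Borel subset of $\mM$ of full measure.

Let $\cT$ be the set of smooth compactly supported functions on $S$, with $f'(0)=0$ in the case of the half-line. Let $\cC$ be the algebra of functions $F(\xi)=\Phi(\la f_1,\xi\ra,\dots,\la f_k,\xi\ra)$ with $f_i\in\cT$ and $\Phi\in C_b^\infty(\R^k)$. It is dense in $L^2(\mu)$. Writing $\partial_xF$ for the derivative in the position of the particle at $x$, we set
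$$
\cE(F,G)=\frac12\int\sum_{x\in\xi}\partial_xF\,\partial_xG\ \mu(d\xi),\qquad \cE(F)=\cE(F,F).
$$
We shall see that $(\cE,\cC)$ is closable, and denote the closure by $(\cE,\cD)$. For the three classical kernels it is the form of \cite{OT16}, because polynomial functions are a core of the latter \cite{OT14}. We use two results from the theory of Dirichlet forms.

\begin{description}
\item[(D1)] If $\mu$ has locally finite intensity and $(\cE,\cC)$ is closable, then $(\cE,\cD)$ is a local quasi-regular Dirichlet form, associated with a conservative diffusion on $\mM$ \cite[Section 4]{MR00}.
\item[(D2)] The Dirichlet form $(\hat\cE,\hat\cD)$ of a symmetric diffusion is quasi-regular, and $\xi\mapsto\mathbf E^\xi F(\Xi(t))$ is quasi-continuous for bounded $F$ and $t>0$. Put $\hat\cE_1=\hat\cE+\la\cdot,\cdot\ra_\mu$. If $U\in\hat\cD$ satisfies $\hat\cE_1(U,v)\ge0$ for all nonnegative $v\in\hat\cD$, there is a measure $\sigma$, charging no exceptional set, such that $\hat\cE_1(U,v)=\int v\,d\sigma$ for all quasi-continuous $v\in\hat\cD$. See \cite[Section 1.5]{CF} and \cite[Section VI.2]{MR92}.
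\end{description}

Our condition on the potential is the following.
\begin{description}
\item[(A)] There are $C_0\ge0$ and intervals $J_k=(a_k,a_k+\ell_k)$, $k\ge1$, with $a_1\ge1$, $0<\ell_k\le1$ and $a_k+\ell_k\le a_{k+1}$, such that
$$
V(x)\ge-C_0\ell_k^{-2}\quad\text{for }|x|\in J_k,\qquad\qquad\sum_{k\ge1}\frac{\ell_k^2}{\log(k+1)}=\infty .
$$
\end{description}
If $V\ge-C(1+x^2)$, then (A) holds with $J_k=(\sqrt k,\sqrt{k+1})$. Nothing is required between the intervals. The condition is unchanged when a constant is added to $V$, so the level $0$ in (\ref{K}) can be replaced by any real number.

\begin{thm}\label{TH:SM}
Assume {\rm(A)}. Then $V$ has exactly one realization $H$. The determinantal process with kernel $\K$ exists and is a reversible diffusion. It is associated with the quasi-regular Dirichlet form $(\cE,\cD)$.
\end{thm}

This contains \cite[Theorems 2.1 and 2.2 (ii)]{OT16}. The second theorem shows that a condition of this kind cannot be dropped.

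\begin{thm}\label{TH:NO}
Let $Q:[0,\infty)\to(0,\infty)$ be nondecreasing with $\int_0^\infty Q^{-1/2}dx<\infty$. There are a potential $V$ on $\R$ with $-Q(|x|)\le V(x)\le0$ and a realization $H$ with the following properties.

\noindent{\rm(i)} The determinantal process with kernel $\K$ exists, is reversible and has continuous paths. The form $(\cE,\cD)$ is associated with a diffusion.

\noindent{\rm(ii)} The determinantal process is not a reversible diffusion. In particular, it differs from the diffusion associated with $(\cE,\cD)$.
\end{thm}

Call a nondecreasing function $Q\ge2$ {\it admissible} if the determinantal process is a reversible diffusion for every realization of every potential with $V(x)\ge-Q(|x|)$.

\begin{cor}\label{C}
For nondecreasing $Q\ge2$,
$$
\int_0^\infty\frac{dx}{\sqrt{Q}\,\log Q}=\infty\quad\Longrightarrow\quad Q\text{ is admissible}\quad\Longrightarrow\quad\int_0^\infty\frac{dx}{\sqrt Q}=\infty .
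$$
In particular, for $C\ge2$ and $\alpha\ge0$, the function $C(1+x)^\alpha$ is admissible if and only if $\alpha\le2$.
\end{cor}

\section{Proof of theorems}

Constants $C$ may change from line to line. They never depend on the index $n$ of the finite system, which is always assumed large.

\subsection{Some estimates for eigenfunctions}

Let $R_n\uparrow\infty$ and $S_n=S\cap[-R_n,R_n]$. Let $H_n$ be the operator of the form $\mathfrak q$ on $H^1(S_n)$, so that Neumann conditions hold at $\pm R_n$. It has simple eigenvalues $\lambda_1<\lambda_2<\cdots$ and real orthonormal eigenfunctions $\phi_i\in C^1(S_n)$. Testing the eigenvalue equation with $\theta^2\phi_i$, where $\theta$ is real and Lipschitz, gives the localization formula
\begin{equation}\label{IMS}
\mathfrak q(\theta\phi_i)=\lambda_i\|\theta\phi_i\|^2+\frac12\int\theta'^2\phi_i^2\,dm .
\end{equation}
Under (A), let $\hat J_k$ be the set of $x\in S$ such that $|x|$ lies in the middle third of $J_k$.

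\begin{lem}\label{L:est}
Let $B\subset S$ be a compact interval.

\noindent{\rm(i)} $\sum_{\lambda_i\le\Lambda}\int_B(\phi_i^2+\phi_i'^2)dm\le C_B\Lambda^{3/2}$ for $\Lambda\ge1$.

\noindent{\rm(ii)} $\sum_{\lambda_i\le1}(1+\lambda_i^2)(\phi_i^2+\phi_i'^2)\le C_B$ on $B$.

\noindent{\rm(iii)} Under {\rm(A)}, $\sum_{\lambda_i\le1}\int_{\hat J_k}(\phi_i^2+\ell_k^2\phi_i'^2)dm\le C$ whenever $a_k+\ell_k\le R_n$.
\end{lem}

\begin{proof}
For $0<s\le1$ let $J(s)=[c-s\ell,c+s\ell]$, or let $J(s)=[0,s\ell]$ on the half-line. Suppose that $\Lambda-V\le A\ell^{-2}$ on $J(1)\subset S_n$, where $A\ge1$. Suppose also that the $j$th eigenvalue of the form $\int u'^2dm$ on $J(1)$ is at least $c_1j^2\ell^{-2}$, where Dirichlet conditions are imposed except at the origin of the half-line. Let $e_j$ be the eigenfunctions of this form, and put $M(s)=\sum_{\lambda_i\le\Lambda}\int_{J(s)}\phi_i^2dm$.

For $s<s'$ take the piecewise linear $\theta$ equal to $1$ on $J(s)$ and to $0$ off $J(s')$. The numbers $\sum_{\lambda_i\le\Lambda}\la\theta\phi_i,e_j\ra^2$, $j\ge1$, are at most $1$, and their sum is at least $M(s)$. Together with (\ref{IMS}) this gives
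\begin{equation}\label{iter}
\frac{c_1}{3}M(s)^3\le\ell^2\sum_{\lambda_i\le\Lambda}\int(\theta\phi_i)'^2dm\le\frac{3A}{(s'-s)^2}M(s').
\end{equation}
Thus the bounded sequence $M_j=M(1-2^{-j})$ satisfies $M_j\le(CA4^jM_{j+1})^{1/3}$, and iteration yields $M(1/2)\le CA^{1/2}$. By (\ref{iter}) again, $\ell^2\sum_{\lambda_i\le\Lambda}\int_{J(1/3)}\phi_i'^2dm\le CA^{3/2}$.

For (i) take $J(1)=S\cap[-\ell,\ell]$ with $B\subset J(1/3)$. On the half-line the eigenvalue bound is the linear growth of the zeros of the Bessel function. For (iii) take the closure of $\pm J_k$, on which $\max m/\min m$ is bounded uniformly in $k$.

For (ii), let $\lambda_i\le1$ and let $B'$ be a compact neighbourhood of $B$ in $S$. Formula (\ref{IMS}) gives $(1+|\lambda_i|)\int_B\phi_i^2dm\le C\int_{B'}\phi_i^2dm$. Using intermediate intervals, we obtain the same bound with any power of $1+|\lambda_i|$. On the other hand, the differential equation, rescaled to intervals of length $c(1+|\lambda_i|)^{-1/2}$ with $c$ small, gives
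$$
\sup_B(\phi_i^2+\phi_i'^2)\le C(1+|\lambda_i|)^{C}\int_{B'}\phi_i^2dm .
$$
On the interval adjacent to the origin of the half-line one uses $m\phi_i'(x)=2\int_0^x(V-\lambda_i)\phi_i\,dm$, which shows that $\phi_i$ stays within a factor $2$ of $\phi_i(0)$ there. These two bounds reduce (ii) to (i).
\end{proof}

\subsection{Finite particle dynamics and their limit}\label{S:fin}

In this subsection we assume the following.
\begin{description}
\item[(N)] $H$ has a core, each element $f$ of which satisfies $f|_{S_n}\in D(H_n)$ and $H_nf=Hf$ for all large $n$.
\end{description}
Then $H_n\to H$ in the strong resolvent sense, functions on $S_n$ being extended by zero. Hence $\1_{(-\infty,E]}(H_n)\to\1_{(-\infty,E]}(H)$ strongly if $E$ is not an eigenvalue of $H$. By a diagonal argument we can choose $E_n\in(0,1]$ with $E_n\to0$ such that $P_n=\1_{(-\infty,E_n]}(H_n)\to P$ strongly. Let $N=N_n$ be the rank of $P_n$, and put
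$$
K_n(x,y)=\sum_{i\le N}\phi_i(x)\phi_i(y),\qquad\rho_n(x)=K_n(x,x),\qquad\tau_n=\sum_{i\le N}\phi_i'^2,
$$
$$
\Psi=\frac{1}{\sqrt{N!}}\det[\phi_i(x_j)]_{i,j\le N},\qquad\mu_n=\Psi^2\,m^{\otimes N},\qquad b_i=\frac{\partial_i\Psi}{\Psi}.
$$
We regard $\mu_n$ also as a measure on $\mM$. We write $\E_n$, $\la\cdot,\cdot\ra_n$ and $\|\cdot\|_n$ for its expectation, inner product and $L^2$ norm. Note that $\E_n\sum_if(x_i)b_i^2=\int f\tau_n\,dm$.

The following facts are classical. By Sturm's theorem, $\Psi$ vanishes only where two coordinates coincide \cite{GK}. Put $\mathbb H=\sum_{j\le N}H_n^{(x_j)}-\sum_{i\le N}\lambda_i$. On symmetric functions, $T^n_tF=\Psi^{-1}e^{-t\mathbb H}(F\Psi)$ is the semigroup of a $\mu_n$-symmetric diffusion \cite{KM}, whose generator we call $L_n$. By the ground state transformation, its Dirichlet form is
$$
\cE_n(F)=\tfrac12\|\nabla F\|_n^2,\qquad\cD_n=\{F\text{ symmetric}:F\Psi\in H^1(S_n^N)\}.
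$$
By the Eynard--Mehta theorem \cite{EM}, the stationary process $\Xi_n$ is determinantal, with the kernel $\K_n$ obtained from (\ref{K}) by substituting $H_n$ and $P_n$.

\begin{prop}\label{P:lim}
Assume {\rm(N)}.

\noindent{\rm(i)} $K_n$ converges locally uniformly to a continuous kernel $K$ of $P$.

\noindent{\rm(ii)} $\Xi_n$ converges weakly on $C([0,\infty),\mM)$ to a reversible determinantal process with kernel $\K$.

\noindent{\rm(iii)} For $F,G\in\cC$ we have $\cE_n(F,G)\to\cE(F,G)$ and $\|L_nF\|_n\le C_F$. The form $(\cE,\cC)$ is closable.
\end{prop}

\begin{proof}
By Lemma \ref{L:est} (ii), the $K_n$ are uniformly bounded and uniformly Lipschitz on compact sets. Since $P_n\to P$, (i) follows. Moreover
\begin{equation}\label{mom}
\E_ne^{c\xi(B)}\le\exp\Big((e^c-1)\int_B\rho_ndm\Big)\le C_{B,c},\qquad c>0 .
\end{equation}

For fixed $s,t$, the operators $\K_n(s,t)$ converge strongly to $\K(s,t)$. Indeed, each is the product of $P_n$ or $1-P_n$ with a fixed bounded continuous function of $H_n$. Up to sign, $\gamma_n=\1_B\K_n(s,t)\1_B$ is nonnegative. Lemma \ref{L:est} (i) gives $|\mathrm{Tr}\,(1-\Delta_B)\gamma_n|\le C$, where $\Delta_B$ is the weighted Neumann Laplacian on $B$. As $\Delta_B$ has compact resolvent, $\{\gamma_n\}$ is relatively compact in trace norm, and so it converges in trace norm. Thus the determinants (\ref{Fred}) converge.

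For $f\in\cT$, the Lyons--Zheng decomposition \cite[Section 5.7]{FOT} and the Burkholder inequality give
$$
\E|\la f,\Xi_n(t)\ra-\la f,\Xi_n(s)\ra|^4\le C|t-s|^2\,\E_n\la f'^2,\xi\ra^2\le C_f|t-s|^2 .
$$
Hence $\{\Xi_n\}$ is tight. By (\ref{mom}), every limit point satisfies (\ref{Fred}). This proves (ii). The convergence of $\cE_n(F,G)$ follows from (ii) and (\ref{mom}).

We have $L_nF=\sum_i\big(\frac1{2m}\partial_i(m\partial_iF)+b_i\partial_iF\big)$. The first part is bounded by $C_F\,\xi(B)$ for some compact $B$. For the second part, expansion in determinants of eigenfunctions gives
$$
\Big\|\sum_if'(x_i)b_i\Big\|_n^2=\Big(\sum_{i\le N}\la\phi_i,f'\phi_i'\ra\Big)^2+\sum_{i\le N}\|(1-P_n)f'\phi_i'\|^2\le C_f .
$$
So $\|L_nF\|_n\le C_F$. In the limit, $|\cE(F,G)|\le C_F\|G\|_{L^2(\mu)}$, which implies closability.
\end{proof}

We use the notions of convergence of \cite{KS}. A sequence $u_n\in L^2(\mu_n)$ with bounded norms converges {\it weakly} to $u\in L^2(\mu)$ if $\la u_n,F\ra_n\to\la u,F\ra_\mu$ for all $F\in\cC$. It converges {\it strongly} if, in addition, the norms converge. As in a fixed Hilbert space, bounded sequences have weakly convergent subsequences, the norm is weakly lower semicontinuous, and the inner product of a weakly and a strongly convergent sequence converges. Weak limits of nonnegative functions are nonnegative. Multiplication by an element of $\cC$ preserves strong convergence.

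\subsection{Localization of functions of finite energy}

We first bound the conditional variances of the drifts. The bound holds for every potential.

\begin{lem}\label{L:key}
Let $R<R_n$ and $B=S\cap(-R,R)$. Let $\bar b_i$ be the conditional expectation of $b_i$ given the labels and positions of the particles in $B$. If $\theta$ is Lipschitz and vanishes off $B$, then
$$
\E_n\sum_i\theta(x_i)^2(b_i-\bar b_i)^2\le\int\theta'^2\rho_n\,dm .
$$
\end{lem}

\begin{proof}
For $0\le l\le N$ and $y\in B^l$ define
$$
\Phi_l(y)=\prod_{i<j}\mathrm{sgn}(y_j-y_i)\ \Big(\binom Nl\int_{(S_n\setminus B)^{N-l}}\Psi(y,z)^2\,m^{\otimes(N-l)}(dz)\Big)^{1/2}.
$$
The square root is Lipschitz and vanishes on the diagonals. Hence $\Phi_l$ is Lipschitz and antisymmetric. Also $\sum_l\|\Phi_l\|^2=1$, and for the particles in $B$ the $\bar b_i$ are the logarithmic derivatives of $\Phi_l$. Antisymmetry gives the Pauli inequality
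\begin{equation}\label{Pauli}
\sum_ll\int\la f,\Phi_l(\cdot,y')\ra^2\,m^{\otimes(l-1)}(dy')\le\|f\|^2,\qquad f\in L^2(B).
\end{equation}
To see this, expand $\Phi_l$ in determinants built from an orthonormal basis containing $f/\|f\|$.

Every real $u\in H^1(S_n)$ satisfies $\mathfrak q(u)-E_n\|u\|^2\ge\sum_{i\le N}(\lambda_i-E_n)\la u,\phi_i\ra^2$. Apply this to $u=\theta\Phi_l(\cdot,y')$, multiply by $l$, integrate in $y'$ and sum over $l$. Since $\lambda_i-E_n\le0$ for $i\le N$, inequality (\ref{Pauli}) with $f=\theta\phi_i$ yields
$$
\E_n\sum_i\Big[\frac12(\theta'+\theta\bar b_i)^2+(V-E_n)\theta^2\Big](x_i)\ge\sum_{i\le N}(\lambda_i-E_n)\|\theta\phi_i\|^2 .
$$
If $\bar b_i$ is replaced by $b_i$, the left-hand side becomes $\sum_{i\le N}(\mathfrak q(\theta\phi_i)-E_n\|\theta\phi_i\|^2)$. By (\ref{IMS}) this exceeds the right-hand side by exactly $\frac12\int\theta'^2\rho_ndm$. By the orthogonality property of conditional expectations, the replacement increases the left-hand side by $\frac12\E_n\sum_i\theta(x_i)^2(b_i-\bar b_i)^2$.
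\end{proof}

We assume (A) until the end of Section \ref{S:SM}. Choose $\theta_k,g_k\in\cT$ with values in $[0,1]$ and derivatives bounded by $C/\ell_k$, such that
$$
\theta_k=\begin{cases}1,&|x|\le a_k+\ell_k/3,\\0,&|x|\ge a_k+\ell_k/2,\end{cases}\qquad
g_k=\begin{cases}1,&|x|\le a_k+\ell_k/2,\\0,&|x|\ge a_k+2\ell_k/3.\end{cases}
$$
Give the particles independent uniform marks $U_i\in(0,1)$. Put $\eta_{ik}=\1(U_i<g_k(x_i))$ and $Y_k=\{x_i:\eta_{ik}=1\}$. Let $\cF_k$ be generated by the labels, positions and marks of the particles in $Y_k$. These $\sigma$-fields increase with $k$. We write $\mathsf E_k$ and $\mathrm{Cov}_k$ for conditional expectation and covariance given $\cF_k$.

For a function $G$ of finite configurations put
$$
\Theta_kG(\xi)=\E[G(Y_k)\,|\,\xi]=\sum_{Y\subset\xi}G(Y)\prod_{x\in Y}g_k(x)\prod_{x\in\xi\setminus Y}(1-g_k(x)).
$$
Differentiation gives
\begin{equation}\label{dTheta}
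\partial_x\Theta_kG=\E\big[\1(x\in Y_k)\,\partial_xG(Y_k)+g_k'(x)\{G(Y_k\cup x)-G(Y_k\setminus x)\}\,\big|\,\xi\big].
\end{equation}

Let $F\in\cD_n$ be bounded. Then $\mathsf E_kF=G_k(Y_k)$, where
$$
G_k(y)=\frac{\int(F\Psi^2)(y,z)\prod_j(1-g_k(z_j))\,m(dz_j)}{\int\Psi^2(y,z)\prod_j(1-g_k(z_j))\,m(dz_j)} .
$$
The numerator is in $H^1$. The denominator is Lipschitz, and positive off the diagonals. Hence $G_k$ is in $H^1$ away from the diagonals, and
\begin{equation}\label{dG}
\partial_{x_i}G_k(Y_k)=\mathsf E_k\partial_iF+2\,\mathrm{Cov}_k(F,b_i)\qquad\text{on }\{\eta_{ik}=1\}.
\end{equation}
For a probability vector $\omega=(\omega_k)_{k_0\le k\le k_1}$ we define
$$
\cS F=\sum_k\omega_k\Theta_kG_k,\qquad\cI(\omega)=\sum_{j\le k}\frac{\omega_j\omega_k}{r_{jk}},\qquad r_{jk}=\sum_{l=j}^k\ell_l^2 .
$$
The function $\cS F$ depends only on the particles in the support of $g_{k_1}$. If $F'\in\cC$ depends only on those in $[-a_{k_0},a_{k_0}]$, then $F'(\xi)=F'(Y_k)$ for all $k\ge k_0$, and so
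\begin{equation}\label{same}
\la\cS F,F'\ra_n=\la F,F'\ra_n .
\end{equation}

\begin{prop}\label{P:loc}
If $F\in\cD_n$, $|F|\le1$ and $R_n>a_{k_1+1}$, then
$$
\|\nabla\cS F\|_n\le\|\nabla F\|_n+C\,\cI(\omega)^{1/2},
$$
where $C$ does not depend on $F$ or $\omega$.
\end{prop}

\begin{proof}
We first show that
\begin{equation}\label{Djk}
D_{jk}:=\E_n\sum_i\eta_{ij}(b_i-\mathsf E_kb_i)^2\le C/r_{jk},\qquad j\le k .
\end{equation}
The $\sigma$-field $\cF_k$ records all particles with $|x|<a_k+\ell_k/2$. So Lemma \ref{L:key} holds with $\mathsf E_kb_i$ in place of $\bar b_i$, for any $\theta$ vanishing outside this set. We have $\eta_{ij}\le\theta_j(x_i)^2+\eta_{ij}\1_{\hat J_j}(x_i)$, and the last term is $\cF_j$-measurable. Lemma \ref{L:est} (iii) therefore gives
$$
D_{jk}\le D_{jj}\le\int\theta_j'^2\rho_ndm+\int_{\hat J_j}\tau_ndm\le C\ell_j^{-2}.
$$
If $k>j$, take $\theta=r_{j+1,k}^{-1}\sum_{j<l\le k}\ell_l^2\theta_l$, which equals $1$ on the support of $g_j$. This gives $D_{jk}\le\int\theta'^2\rho_ndm\le C/r_{j+1,k}$. The two bounds imply (\ref{Djk}).

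By (\ref{dTheta}) and (\ref{dG}), $\partial_i\cS F$ is the conditional expectation, given the positions, of $\alpha_i+\beta_i+2\gamma_i$, where
$$
\alpha_i=\sum_k\omega_k\eta_{ik}\mathsf E_k\partial_iF,\qquad|\beta_i|\le2\sum_k\omega_k|g_k'(x_i)|,\qquad\gamma_i=\sum_k\omega_k\eta_{ik}\mathrm{Cov}_k(F,b_i).
$$
By Jensen's inequality, $\sum_i\E_n\alpha_i^2\le\|\nabla F\|_n^2$. The $g_k'$ are supported in the disjoint sets $\hat J_k$, so $\sum_i\E_n\beta_i^2\le C\sum_k\omega_k^2\ell_k^{-2}\le C\cI(\omega)$.

To estimate $\gamma_i$, put $\Delta_r=\mathsf E_{r+1}-\mathsf E_r$ for $k_0\le r<k_1$, and $\Delta_{k_1}=1-\mathsf E_{k_1}$. Then $\mathrm{Cov}_k(F,b_i)=\sum_{r\ge k}\mathsf E_k[\Delta_rF\,\Delta_rb_i]$. For a square integrable variable $\zeta$ put
$$
\zeta_r^*=\max_{k_0\le k\le r}|\mathsf E_k\zeta|,\qquad W_{ir}=\sum_{k\le r}\omega_k\eta_{ik}.
$$
We obtain
\begin{align*}
|\E_n\zeta\gamma_i|&\le\sum_r\E_n\big[\zeta_r^*W_{ir}|\Delta_rF|\,|\Delta_rb_i|\big]\\
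&\le\Big(\sum_r\E_n(\zeta_r^*\Delta_rF)^2\Big)^{1/2}\Big(\sum_r\E_n(W_{ir}\Delta_rb_i)^2\Big)^{1/2}.
\end{align*}
Set $\zeta^*_{k_0-1}=0$. Summation by parts, the bound $|F|\le1$ and Doob's inequality give
$$
\sum_r\E_n(\zeta_r^*\Delta_rF)^2=\sum_k\E_n\big[(\zeta_k^{*2}-\zeta_{k-1}^{*2})\,\mathrm{Cov}_k(F,F)\big]\le4\,\E_n\zeta^2 .
$$
Since $W_{ir}^2\le2\sum_{j\le k\le r}\omega_j\omega_k\eta_{ij}$, we also have
$$
\sum_r\E_n(W_{ir}\Delta_rb_i)^2\le2\sum_{j\le k}\omega_j\omega_k\,\E_n\,\eta_{ij}(b_i-\mathsf E_kb_i)^2 .
$$
Taking $\zeta=\gamma_i$ and summing over $i$, we get $\sum_i\E_n\gamma_i^2\le8\sum_{j\le k}\omega_j\omega_kD_{jk}\le C\cI(\omega)$.
\end{proof}

\begin{lem}\label{L:w}
For every $k_0$, the infimum of $\cI(\omega)$ over $k_1$ and $\omega$ is zero.
\end{lem}

\begin{proof}
Place consecutive intervals $I_k$ of lengths $\ell_k^2$ on a line, and let $f=\omega_k\ell_k^{-2}$ on $I_k$. For $j<k$,
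$$
\frac{\omega_j\omega_k}{r_{jk}}\le\int_{I_j}\int_{I_k}\frac{f(s)f(t)}{t-s}\,dt\,ds .
$$
If an index set $A$ lies to the left of $A'$, Hilbert's inequality bounds the sum of these terms over $A\times A'$ by $\frac\pi2\sum_{k\in A\cup A'}\omega_k^2\ell_k^{-2}$.

The pairs $j<k$ are covered by two families of such rectangles. The first consists of $[2^i,2^{i+1})\times[2^{i+1},\infty)$, $i\ge0$. In the second, $A$ and $A'$ are the halves of a dyadic interval of integers contained in some $[2^i,2^{i+1})$. An index in $[2^i,2^{i+1})$ occurs in $2i+1$ rectangles. Hence
$$
\cI(\omega)\le C\sum_k\omega_k^2\ell_k^{-2}\log(k+1).
$$
With $\omega_k$ proportional to $\ell_k^2/\log(k+1)$, the right-hand side equals $C\big(\sum_{k_0}^{k_1}\ell_k^2/\log(k+1)\big)^{-1}$. By (A) this tends to zero as $k_1\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{TH:SM}}\label{S:SM}

We first recall why (A) implies the limit point case. Let $u\in L^2(S)$ solve the differential equation $Hu=\sqrt{-1}\,u$, with the reflecting condition if $S$ is the half-line. Test the equation with $\theta^2\bar u$. The real part, with $\theta$ supported in $\{|x|\in J_k\}$ and equal to $1$ on $\hat J_k$, gives $\int_{\hat J_k}|u'|^2dm\le C\ell_k^{-2}\int_{|x|\in J_k}|u|^2dm$. The imaginary part, with $\theta=\theta_k$, then gives
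$$
\ell_k^2\int\theta_k^2|u|^2dm\le C\int_{|x|\in J_k}|u|^2dm .
$$
Since $\sum\ell_k^2=\infty$ and $\theta_k\uparrow1$, we get $u=0$. Thus the realization is unique, and the compactly supported elements of its domain form a core. Hence (N) holds, and Proposition \ref{P:lim} applies.

The theorem will follow from the next proposition.

\begin{prop}\label{P:inf}
Let $u_n\in\cD_n$ satisfy $|u_n|\le1$ and $\sup_n\cE_n(u_n)<\infty$. If $u_n\to u$ weakly, then $u\in\cD$ and $\cE(u)\le\liminf\cE_n(u_n)$. The same holds along subsequences.
\end{prop}

\begin{proof}
We may assume that $\|\nabla u_n\|_n$ converges to a number $e$. Fix $\varepsilon>0$ and finitely many test functions $F\in\cC$. We shall find $v\in\cD$ such that, for these $F$,
\begin{equation}\label{goal}
|v|\le1,\qquad(2\cE(v))^{1/2}\le e+2\varepsilon,\qquad|\la v-u,F\ra_\mu|\le\varepsilon .
\end{equation}
This suffices, because a closed form is lower semicontinuous under weak convergence in $L^2(\mu)$.

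Choose $k_0$ so that (\ref{same}) applies to the test functions. By Proposition \ref{P:loc} and Lemma \ref{L:w}, there is $\omega$ such that $v_n=\cS u_n$ satisfies
\begin{equation}\label{vn}
|v_n|\le1,\qquad\limsup_n\|\nabla v_n\|_n\le e+\varepsilon,\qquad\la v_n,F\ra_n\to\la u,F\ra_\mu .
\end{equation}
It remains to transfer these local functions from $\mu_n$ to $\mu$. Write $g,Y,\Theta$ for $g_k,Y_k,\Theta_k$ with $k=k_1+1$. Let $B$ be a compact interval containing the support of $g$. Note that $v_n(\xi)=v_n(Y)$ and $F(\xi)=F(Y)$.

On configurations of $l$ points, the law of $Y$ under $\mu_n$ is $\frac1{l!}\sj^n_l(y)\prod_ig(y_i)m(dy_i)$, where
\begin{align*}
\sj^n_l(y)&=\frac{N!}{(N-l)!}\int\Psi(y,z)^2\prod_j(1-g(z_j))\,m(dz_j)\\
&=\sum_{p\ge0}\frac{(-1)^p}{p!}\int_{B^p}\det[K_n(x,x')]_{x,x'\in(y,z)}\prod_jg(z_j)\,m(dz_j),
\end{align*}
and $\sj_l^n=0$ for $l>N$. Under $\mu$ the same holds with $\sj_l$ given by the series with $K$ in place of $K_n$. By Proposition \ref{P:lim} (i) and Hadamard's inequality, $\sj^n_l\to\sj_l$ uniformly on $B^l$, and $0\le\sj_l\le c^l$ for some $c$.

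\smallskip
{\it Step 1.} Let $\cW$ be the Hilbert space of sequences $G=(G_l)_{l\ge0}$ of symmetric functions with $\sum_l\frac{(2c)^l}{l!}\|G_l\|^2_{H^1(B^l)}<\infty$. We claim that $\Theta G\in\cD$ for $G\in\cW$, and that
\begin{equation}\label{Th}
(2\cE(\Theta G))^{1/2}\le\Big(\E_\mu\sum_{y\in Y}|\partial_yG(Y)|^2\Big)^{1/2}+\Big(\E_\mu\sum_{x\in\xi}g'(x)^2|G(Y\cup x)-G(Y\setminus x)|^2\Big)^{1/2}.
\end{equation}
The last expectation equals
$$
\sum_l\frac1{l!}\int g'(x)^2|G_{l+1}(y,x)-G_l(y)|^2\,\sj_{l+1}(y,x)\,m(dx)\prod_ig(y_i)m(dy_i).
$$
So the right-hand side of (\ref{Th}) and $\|\Theta G\|_{L^2(\mu)}$ are at most $C\|G\|_\cW$, and it is enough to prove the claim on a dense subspace.

Let $G=(f^{\otimes l})_l$, where $f\in\cT$ and $0<f\le1$ on $B$. Then $\Theta G=\exp\la\log(1-g+gf),\xi\ra$ lies in $\cC$. For linear combinations of such $G$, (\ref{Th}) follows from (\ref{dTheta}). These combinations are dense. Indeed, replacing $f$ by $zf$, $0<z\le1$, and comparing powers of $z$, we see that a vector orthogonal to them is orthogonal to each single $f^{\otimes l}$. It vanishes by polarization.

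\smallskip
{\it Step 2.} Let $\kappa(t)=\min\{1,(t+2)_+\}$. For an integer $M\ge1$, define on configurations of $l$ points
$$
\chi_n=\1(l\le M)\,\kappa(M^{-1}\log\sj_l^n).
$$
This function is Lipschitz, and vanishes near the diagonals and for $l>N$. Hence $\chi_nv_n\in\cW$, and $v=\Theta(\chi_nv_n)\in\cD$. We let $n\to\infty$ and then $M\to\infty$. In this limit $\chi_n\to\1(\sj_l>0)$.

On $\{\chi_n\ne0\}$ we have $\sj_l^n\ge e^{-2M}$, so $\sj_l/\sj_l^n\to1$ uniformly there as $n\to\infty$. Moreover $\partial_{x_i}\log\sj^n_l(Y)=2\mathsf E_kb_i$ for $x_i\in Y$. Therefore the first term of (\ref{Th}), for $G=\chi_nv_n$, is at most
$$
(1+o(1))\Big\{\|\nabla v_n\|_n+\frac2M\Big(\int_B\tau_ndm\Big)^{1/2}\Big\}.
$$
If $g'(x)\ne0$, then $v_n$ does not depend on the presence of $x$. So the difference in the second term of (\ref{Th}) is at most $|\chi_n(Y\cup x)-\chi_n(Y\setminus x)|$. For such $x$ we have $0<g(x)<1$. Thus, given $\xi$, both $Y\cup x$ and $Y\setminus x$ are values which $Y$ takes with positive probability, and $\sj$ is almost surely positive at both. By dominated convergence, the second term tends to zero in the iterated limit.

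Finally, $\la v,F\ra_\mu=\E_\mu[(\chi_nv_nF)(Y)]$ differs from $\E_n[(\chi_nv_nF)(Y)]$ by $o(1)$ as $n\to\infty$, and $\E_n[1-\chi_n(Y)]\to0$ in the iterated limit. With (\ref{vn}), this gives (\ref{goal}) for suitable $M$ and $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH:SM}]
By Proposition \ref{P:lim} (iii) and (D1), $(\cE,\cD)$ is associated with a diffusion. Let $L$ be its generator and $T_t$ its semigroup.

Let $F_n\to F$ strongly with $|F_n|\le1$, and let $\alpha>0$. The function $u_n=\alpha(\alpha-L_n)^{-1}F_n$ satisfies $|u_n|\le1$ and minimizes $\cE_n(\cdot)+\alpha\|\cdot-F_n\|_n^2$. Let $u$ be a weak limit along a subsequence. Along it, Proposition \ref{P:inf} gives, for every $G\in\cC$,
\begin{align*}
\cE(u)+\alpha\|u-F\|^2&\le\liminf\{\cE_n(u_n)+\alpha\|u_n-F_n\|_n^2\}\\
&\le\limsup\{\cE_n(u_n)+\alpha\|u_n-F_n\|_n^2\}\le\cE(G)+\alpha\|G-F\|^2 .
\end{align*}
Since $\cC$ is a core, $u=\alpha(\alpha-L)^{-1}F$. Letting $G\to u$, we also get $\|u_n-F_n\|_n\to\|u-F\|$. Hence the whole sequence $u_n$ converges strongly to $u$.

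We can iterate this. As $(1+s/p)^{-p}\to e^{-s}$ uniformly in $s\ge0$, the spectral theorem shows that $T^n_tF_n\to T_tF$ strongly. It follows that, for $F_0,\dots,F_M\in\cC$,
$$
\int F_0\,T^n_{s_1}(F_1\cdots T^n_{s_M}F_M)\,d\mu_n\longrightarrow\int F_0\,T_{s_1}(F_1\cdots T_{s_M}F_M)\,d\mu .
$$
By Proposition \ref{P:lim} (ii), the stationary diffusion and the determinantal process have the same finite-dimensional distributions. Both are continuous, so they have the same law.
\end{proof}

\subsection{Proof of Theorem \ref{TH:NO}}

We shall construct two different entrance laws of finite energy with the same initial distribution on $\mM$. A reversible diffusion cannot have such a pair.

\medskip\noindent{\it The operator.}
Put $q=Q^{-1/2}$, $x_1=0$ and $d_0=0$, and define
$$
d_p=\max\{q(x_p),d_{p-1}/2\},\qquad x_{p+1}=x_p+d_p,\qquad p\ge1 .
$$
Then $d_p/2\le d_{p+1}\le d_p$ and $x_p\to\infty$. Also $d_{p+1}^2\le\int_{x_p}^{x_{p+1}}q\,dx+d_p^2/4$, so $s_p=\sum_{j\ge p}d_j^2$ is finite. Note that $s_p\le5s_{p+1}$. Put
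$$
\alpha_p=d_p^{1/2}s_p^{-1/3},\qquad\beta_p=d_p^{1/2}s_p^{1/3}.
$$
Divide $[0,\infty)$ into consecutive intervals carrying the parameters
$$
(\alpha,\beta)=(\alpha_1,\beta_1),\ (\alpha_2,\beta_1),\ (\alpha_2,\beta_2),\ (\alpha_3,\beta_2),\ \dots
$$
The interval with parameters $(\alpha,\beta)$ has length $\pi\alpha\beta/2$, and on it we set $V=-\frac12(\alpha\beta)^{-2}$. Extend $V$ evenly. Let $R_p$ be the right end of the $2p$th interval, and $R_0=0$. Then $R_{p-1}\ge x_p$. Since $\alpha_{p+1}^2\ge\alpha_p^2/2$, on $[R_{p-1},R_p]$ we have $|V|\le d_p^{-2}\le Q(x_p)$. Thus $-Q(|x|)\le V\le0$.

Let $\psi$ and $\tilde\psi$ be the solutions of $-\frac12u''+Vu=0$ which equal $\alpha_1\cos(x/d_1)$ and $\beta_1\sin(x/d_1)$ near $0$. Their Wronskian is $1$. Each interval is a quarter of a wavelength. At odd junctions $\psi=\tilde\psi'=0$, and at even junctions $\psi'=\tilde\psi=0$. Matching values and derivatives shows by induction that $\psi$ has amplitude $\alpha$ and $\tilde\psi$ has amplitude $\beta$ on each interval. Therefore $\psi'(\pm R_p)=0$, and
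\begin{equation}\label{tails}
\int_{R_p}^\infty\psi^2dx\asymp\sum_{j>p}d_j^2s_j^{-2/3}\asymp s_p^{1/3},\qquad\int_{R_p}^\infty\tilde\psi^2dx\asymp\sum_{j>p}d_j^2s_j^{2/3}\asymp s_p^{5/3}.
\end{equation}
So both ends are in the limit circle case. Let $H$ be the realization with the boundary conditions $f\psi'-f'\psi\to0$ at $\pm\infty$. The elements of $D(H)$ which are proportional to $\psi$ near each end form a core. Hence (N) holds with the above $R_n$. Part (i) now follows from Proposition \ref{P:lim} and (D1).

\medskip\noindent{\it Boundary values.}
We use the notation of Section \ref{S:fin}. For $p<n$ put
$$
\delta_\pm(f)=\frac{f(\pm R_n)}{\psi(R_n)},\qquad e_\pm=\frac{\psi\,\1_{\pm[R_p,R_n]}}{\int_{R_p}^{R_n}\psi^2dx}.
$$
For $f\in D(H_n)$, variation of constants gives
\begin{equation}\label{voc}
f(x)=\delta_+(f)\psi(x)+2\int_x^{R_n}\{\tilde\psi(x)\psi(y)-\psi(x)\tilde\psi(y)\}H_nf(y)\,dy .
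\end{equation}
By (\ref{tails}), the Schwarz inequality and symmetry, we obtain for $n$ large depending on $p$
\begin{equation}\label{bv}
\|e_\pm\|\le Cs_p^{-1/6},\qquad|\delta_\pm(f)-\la e_\pm,f\ra|\le Cs_p^{5/6}\|H_nf\|.
\end{equation}
For $f\in D(H)$, formula (\ref{voc}) holds with $R_n$ replaced by $\infty$ and with a unique coefficient $\delta_+^\infty(f)$. We define $\delta_-^\infty$ by reflection. Then (\ref{bv}) also holds for $n=\infty$.

For $t>0$ define
$$
v_\pm=\sum_{i\le N}e^{t\lambda_i}\delta_\pm(\phi_i)\phi_i,\qquad w_\pm=\sum_{j>N}e^{-t\lambda_j}\delta_\pm(\phi_j)\phi_j,\qquad c_n=\sum_{i\le N}\delta_+(\phi_i)\delta_-(\phi_i).
$$
By (\ref{bv}) and the spectral theorem, for $n$ large depending on $p$ and $t$,
\begin{equation}\label{vw}
\|v_\pm-e^{tH_n}P_ne_\pm\|+\|w_\pm-e^{-tH_n}(1-P_n)e_\pm\|\le Cs_p^{5/6}/t .
\end{equation}
Let $n\to\infty$ and then $p\to\infty$. We see that $v_\pm$ and $w_\pm$ converge in $L^2(\R)$ to the vectors $v_\pm^\infty$ and $w_\pm^\infty$ defined in the same way from $H$, $P$ and $\delta^\infty_\pm$. Choosing $p$ with $s_p\asymp t$, we also get
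\begin{equation}\label{vw2}
\limsup_n(\|v_\pm\|+\|w_\pm\|)\le Ct^{-1/6},\qquad0<t\le1 .
\end{equation}

\begin{lem}\label{L:c}
The sequence $c_n$ is bounded.
\end{lem}

\begin{proof}
Take a smooth $\chi:\R\to[0,1]$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. Put $\chi_{ij}=\la\phi_i,\chi\phi_j\ra$. Applying $\delta_\pm$ to the expansion of $\chi\phi_i\in D(H_n)$, we get $\sum_j\chi_{ij}\delta_+(\phi_j)=\delta_+(\phi_i)$ and $\sum_j\chi_{ij}\delta_-(\phi_j)=0$. Hence
$$
c_n=\sum_{i\le N<j}\chi_{ij}\{\delta_-(\phi_i)\delta_+(\phi_j)-\delta_+(\phi_i)\delta_-(\phi_j)\},
$$
because the terms with $j\le N$ cancel. By (\ref{bv}) with $p=1$, the sequences $\delta_\pm(\phi_j)/(1+|\lambda_j|)$ are bounded in $\ell^2$. So it suffices to bound the operator norm of the matrix $(1+|\lambda_i|)\chi_{ij}(1+|\lambda_j|)$, $i\le N<j$.

The block with $|\lambda_i|,|\lambda_j|\le2$ has norm at most $9$. Outside it, $1+|\lambda_j|\le3(\lambda_j-\lambda_i)$. Since $(\lambda_j-\lambda_i)\chi_{ij}=-\la\phi_j,\chi'\phi_i'+\frac12\chi''\phi_i\ra$, the sum of the squares of the remaining entries is at most
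$$
9\sum_{i\le N}(1+|\lambda_i|)^2\,\|\chi'\phi_i'+\tfrac12\chi''\phi_i\|^2 .
$$
This is bounded by Lemma \ref{L:est} (ii).
\end{proof}

\noindent{\it Two entrance laws.}
For $v,w\in L^2(S_n)$, let $\Gamma(w,v)$ be the sum, over the $N$ coordinates, of the operator $f\mapsto\la v,f\ra w$ acting in that coordinate. Let $\Psi_{ij}$ be $\Psi$ with $\phi_i$ replaced by $\phi_j$. For $i\le N<j$ the $\Psi_{ij}$ are orthonormal, $\mathbb H\Psi_{ij}=(\lambda_j-\lambda_i)\Psi_{ij}$, and
\begin{equation}\label{Gam}
\Gamma(w,v)\Psi=\la w,P_nv\ra\Psi+\sum_{i\le N<j}\la v,\phi_i\ra\la w,\phi_j\ra\Psi_{ij}.
\end{equation}
We define
$$
h^n_{\pm,t}=(-1)^{N-1}\big\{c_n+\Psi^{-1}\Gamma(w_\pm,v_\mp)\Psi\big\}\in L^2(\mu_n).
$$

\begin{lem}\label{L:h}
{\rm(i)} $h^n_{\pm,t}\ge0$ and $T^n_sh^n_{\pm,t}=h^n_{\pm,s+t}$.

\noindent{\rm(ii)} $\limsup_n\|h^n_{\pm,t}\|_n\le C(1+t^{-1/3})$.

\noindent{\rm(iii)} $\lim_{t\to0}\limsup_n|\la h^n_{+,t}-h^n_{-,t},F\ra_n|=0$ for $F\in\cC$.

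\noindent{\rm(iv)} There is $f\in\cT$ such that, with $F(\xi)=\la f,\xi\ra$, we have $\lim_n|\la h^n_{+,t}-h^n_{-,t},F\ra_n|>0$ for all large $t$.
\end{lem}

\begin{proof}
(i) The semigroup identity follows from (\ref{Gam}). On antisymmetric $\Phi\in H^1(S_n^N)$ consider the continuous functionals
$$
\Lambda_\pm(\Phi)=\frac{N}{\psi(R_n)^2}\int\Phi(\pm R_n,z)\Psi(\mp R_n,z)\,dz .
$$
We have $\Lambda_\pm(\Psi)=c_n$ and $\Lambda_\pm(\Psi_{ij})=\delta_\mp(\phi_i)\delta_\pm(\phi_j)$, and $\Lambda_\pm$ vanishes on all other determinants of eigenfunctions. Hence
$$
\la h^n_{\pm,t},F\ra_n=(-1)^{N-1}\Lambda_\pm(\Psi\,T^n_tF).
$$
By Sturm's theorem, $(-1)^{N-1}\Psi(R_n,z)\Psi(-R_n,z)\ge0$. So the right-hand side is nonnegative if $F\ge0$.

(ii) For $t\le1$ use Lemma \ref{L:c}, (\ref{vw2}) and (\ref{Gam}). For $t>1$ use (i).

(iii) Put $D=(-1)^{N-1}\Psi^{-1}\{\Gamma(e_+,e_-)-\Gamma(e_-,e_+)\}\Psi$. If $F$ depends only on the particles in $(-R_p,R_p)$, then
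$$
\la F\Psi,\Gamma(e_+,e_-)\Psi\ra=N\int F(z)\,\la e_+,\Psi(\cdot,z)\ra\la e_-,\Psi(\cdot,z)\ra\,dz
$$
is symmetric in $e_+$ and $e_-$. Hence $\la D,F\ra_n=0$. By Proposition \ref{P:lim} (iii) and (\ref{bv}),
$$
|\la T^n_tD,F\ra_n|=|\la D,T^n_tF-F\ra_n|\le t\,\|D\|_n\|L_nF\|_n\le C_F\,t\,s_p^{-1/3}.
$$
By (\ref{Gam}), $T_t^nD$ is obtained from $h^n_{+,t}-h^n_{-,t}$ by replacing $v_\pm,w_\pm$ with their approximations in (\ref{vw}). Choose $p$ with $s_p\asymp t^2$; then $p\to\infty$ as $t\to0$. The last display is $O(t^{1/3})$. The error in (\ref{vw}) is $O(t^{2/3})$, so by (\ref{vw2}) the replacement costs $O(t^{1/2})$ in norm.

(iv) By (\ref{Gam}), the limit in question is the absolute value of
\begin{equation}\label{nz}
\int f\,(w_+^\infty v_-^\infty-w_-^\infty v_+^\infty)\,dx .
\end{equation}
Since both ends are in the limit circle case, $H$ has discrete spectrum. Its even and odd eigenvalues are those of the operator on $[0,\infty)$ with the Neumann and the Dirichlet condition at $0$, and so they interlace strictly. The even function $\psi$ has eigenvalue $0$. Therefore the least positive eigenvalue $\lambda_*$ is simple and has an odd normalized eigenfunction $\phi_*$.

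We have $\delta^\infty_\pm(\psi)=1$ and $\delta^\infty_-(\phi_*)=-\delta_+^\infty(\phi_*)$. The latter number is not zero. Otherwise (\ref{voc}) and (\ref{tails}) would give $\|\phi_*\|_{L^2(R_p,\infty)}\le C\lambda_*s_p\|\phi_*\|_{L^2(R_p,\infty)}$ for all $p$, and $\phi_*$ would vanish. As $t\to\infty$, the product of (\ref{nz}) with $e^{t\lambda_*}$ tends to
$$
2\,\delta_+^\infty(\phi_*)\,\|\psi\|^{-2}\int f\phi_*\psi\,dx,
$$
which is nonzero for a suitable $f\in\cT$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH:NO} {\rm(ii)}]
Suppose that the determinantal process is a reversible diffusion, with semigroup $\hat T_t$ and Dirichlet form $(\hat\cE,\hat\cD)$. By Proposition \ref{P:lim} (ii), $\la T^n_sF,G\ra_n\to\la\hat T_sF,G\ra_\mu$ for $F,G\in\cC$. Since $\|T^n_sF\|_n^2=\la T^n_{2s}F,F\ra_n$, it follows that $T^n_sF\to\hat T_sF$ strongly.

Pass to a subsequence along which $h^n_{\pm,t}$ converges weakly to some $h_{\pm,t}\ge0$ for all rational $t>0$. Then $\hat T_sh_{\pm,t}=h_{\pm,s+t}$ for rational $s,t$, and we use this identity to define $h_{\pm,t}$ for all $t>0$. For $\varepsilon>0$ put $U_\pm^\varepsilon=\int_0^\infty e^{-t}\hat T_th_{\pm,\varepsilon}\,dt$. Then $\hat\cE_1(U_\pm^\varepsilon,v)=\la h_{\pm,\varepsilon},v\ra_\mu$ for $v\in\hat\cD$. By Lemma \ref{L:h} (ii),
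$$
\hat\cE_1(U_\pm^\varepsilon,U_\pm^\varepsilon)=\int_0^\infty e^{-t}\|h_{\pm,\varepsilon+t/2}\|^2dt\le C\int_0^\infty e^{-t}(1+t^{-2/3})\,dt<\infty .
$$
Let $U_\pm$ be a weak limit point in $\hat\cD$ as $\varepsilon\to0$. It satisfies $\hat\cE_1(U_\pm,v)\ge0$ for $v\ge0$, and $\hat\cE_1(U_\pm,\hat T_tF)=\la h_{\pm,t},F\ra_\mu$. By (D2) there are measures $\sigma_\pm$ on $\mM$ such that
\begin{equation}\label{sig}
\int\mathbf E^\xi F(\Xi(t))\,\sigma_\pm(d\xi)=\la h_{\pm,t},F\ra_\mu,\qquad F\in\cC,\ t>0 .
\end{equation}
Taking $F=1$ shows that they are finite. Now let $t\to0$ along the rationals. Path continuity and Lemma \ref{L:h} (iii) give $\int F\,d\sigma_+=\int F\,d\sigma_-$ for all $F\in\cC$. Thus $\sigma_+=\sigma_-$, and by (\ref{sig}), $h_{+,t}=h_{-,t}$ for every $t$.

By (\ref{mom}), the function $\la f,\cdot\ra$, regarded as a sequence in $L^2(\mu_n)$, converges strongly. So this equality contradicts Lemma \ref{L:h} (iv).
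\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
The second implication is Theorem \ref{TH:NO}. For the first, put $a_1=1$, $\ell_k=Q(a_k+1)^{-1/2}$ and $a_{k+1}=a_k+\ell_k$. Then $a_k\to\infty$, and $V\ge-Q(|x|)$ implies the lower bound in (A). Since $Q$ is nondecreasing,
$$
\sum_k\frac{\ell_k^2}{\log\ell_k^{-2}}\ge\int_2^\infty\frac{dx}{\sqrt Q\,\log Q}=\infty .
$$
Suppose that the series in (A) converges. Its terms decrease, so $k\ell_k^2/\log(k+1)\to0$, and hence $\log\ell_k^{-2}\ge\frac12\log(k+1)$ for large $k$. This contradicts the last display. Thus (A) holds, and Theorem \ref{TH:SM} applies.
\end{proof}

\end{document}
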